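\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\Hat}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Li}{\mathrm{Li}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title{The Index of Hatcher's $G/O$ Construction}
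\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hatcher's construction and its equivariant version produce a subgroup of finite index in $\pi_{2k}\Hs(BC_n)$ modulo torsion. We study this index. For the trivial group, in degree $4j$, it is exactly the order of $K_{4j}(\Z)$. Thus Hatcher's bundles generate modulo torsion in all degrees if and only if the Kummer--Vandiver conjecture is true. For every cyclic group we prove a class number formula for the odd part of the index.
\end{abstract}

\tableofcontents

\section*{Introduction}

Write $\Hs(X)$ for the stable space of smooth $h$-cobordisms on $X$, and $C_n$ for the cyclic group of order $n$. For $k\ge1$ the group
$$L_{k,n}=\pi_{2k}\Hs(BC_n)/\tors$$
is free abelian, of rank $\lfloor\frac{n+2}2\rfloor$ for even $k$ and $\lfloor\frac{n-1}2\rfloor$ for odd $k$.

Hatcher showed how to make a bundle of $h$-cobordisms out of a vector bundle whose sphere bundle is fiber homotopy trivial. The resulting map $G/O\to\Hs(*)$ is a rational equivalence, by work of B\"okstedt and Waldhausen \cite{BW}. Goodwillie, Igusa and Ohrt \cite{GIO} made the construction equivariant and proved that their bundles span $L_{k,n}\otimes\Q$.

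Here we ask how far such bundles are from generating $L_{k,n}$ itself. We apply the construction to all free linear actions of all subgroups of $C_n$. The resulting \emph{Hatcher classes} generate a subgroup $\Hat_{k,n}\subset L_{k,n}$ that contains the classes of \cite{GIO}. Let $i(k,n)$ be its index. For an odd prime $p$ consider the finite group
$$\K=\ker\bigl(\pi_{2k}A(BC_n)\otimes\Z_p\to\pi_{2k}TC(BC_n;p)\bigr),$$
the kernel of the cyclotomic trace. A superscript $\e$ denotes the summand on which the inversion $\iota$ of $C_n$ acts by $(-1)^k$. We prove:

\begin{Theorem*}[Main Theorem]\leavevmode
\begin{enumerate}
\item[(a)] For every $j\ge1$, Hatcher's map
$\pi_{4j}(G/O)/\tors\to\pi_{4j}\Hs(*)/\tors$
has image of index exactly $|K_{4j}(\Z)|$.
\item[(b)] Let $n,k\ge1$, let $p$ be an odd prime, and write $n=n'p^r$ with $p\nmid n'$. The $p$-part of $i(k,n)$ is $\kappa\cdot|\K^\e|$, where $\kappa$ is the local factor \eqref{kappa}. If $r\le1$, or if $-1$ is a power of $p$ modulo $n'$, then $\kappa=1$.
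\end{enumerate}
\end{Theorem*}

In particular $\kappa=1$ at every odd prime when $n$ is squarefree or a prime power. Whenever one of the two conditions in (b) holds, Lemma \ref{MV} and Proposition \ref{local} also describe the order of $\K^\e$ in terms of Galois cohomology alone. For example:

\begin{Corollary*} Let $p$ be an odd prime and let $k\ge1$.
\begin{enumerate}
\item[(i)] Hatcher's map $G/O\to\Hs(*)$ is onto on all homotopy groups modulo torsion if and only if the Kummer--Vandiver conjecture holds.
\item[(ii)] The index $i(k,p)$ is prime to $p$ if and only if $p$ does not divide the class number of $\Q(\z_p+\z_p^{-1})$.
\item[(iii)] For $r\ge2$, the index $i(k,p^r)$ is prime to $p$ if and only if $p$ is regular.
\end{enumerate}
\end{Corollary*}

Two things are left open. We do not treat the prime $2$ when $n>1$, and we have not evaluated $\kappa$ when both conditions in (b) fail.

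The theorem is a higher analogue of Kummer's formula for the index of the cyclotomic units. As far as we know, the index had not been determined even for $n=1$. Rognes \cite{R2} showed that $G/O\to\Hs(*)$ is $8$-connected at the prime $2$, and we use his low-degree calculations. At odd primes the torsion in $\pi_*A(*)$ was analyzed by Rognes \cite{Rp} and by Blumberg and Mandell \cite{BM}; the latter point out that the maps on torsion-free quotients are not fully understood. The behavior of Hatcher's map modulo torsion has recently come up in the study of Legendrian torsion \cite{AGIS}.

Several ideas are borrowed. That circle bundles give rise to polylogarithms of roots of unity is the starting point of \cite{Ig} and \cite{GIO}. Soul\'e's construction \cite{So} was carried over to $A(*)$ by B\"okstedt, Hsiang and Madsen \cite{BHM}, who expressed its trace by $p$-adic $L$-values; Lemma \ref{trace} extends their calculation. Coleman's map was used to study the trace for $A(*)$ in \cite{BM2}. The deep arithmetic input is the main conjecture of Iwasawa theory, in the form of \cite{BG,HK}.

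\subsection*{Outline of the paper}

The first section recalls smooth torsion and the cyclotomic trace. It presents $L_{k,n}\otimes\Z_p$ as a subgroup of Galois cohomology cut out by local conditions.

The second section collects the facts about global and local cyclotomic elements that we need.

In the third section we define the Hatcher classes and identify them with Soul\'e's elements.

In the fourth section we determine the local condition at $p$. The main step is to compute the trace of the elements that Soul\'e's construction attaches to local units.

The fifth section compares the global and local indices and proves the Main Theorem and its corollary. The prime $2$ is treated at the end.

\section{Review of smooth torsion and the cyclotomic trace}

Throughout, $k\ge1$, $X=BC_n$, and $t$ is a generator of $C_n$.

\subsection{Smooth torsion}

The stable parametrized $h$-cobordism theorem \cite{Wa,WJR} gives a natural fibration sequence
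$$\Hs(X)\to Q(X_+)\to\Omega^\infty A(X),$$
in which the second map is split injective. The groups $\pi_i^s(X_+)$ are finite for $i>0$, and linearization is a rational isomorphism in degree $2k+1$. Hence
$$L_{k,n}=\pi_{2k+1}A(X)/\tors\ \subset\ K_{2k+1}(\Q[C_n])\otimes\Q .$$

Let $E'\subset E$ be smooth bundles over $B$ whose fibers are compact and of the same dimension, and let $E\to X$ be a map. The retractive spaces $E_b\cup_{E'_b}X$ define a map $B\to\Omega^\infty A(X)$, and the smooth structure lifts this map to $Q(X_+)$ \cite{DWW}. The following properties are built into Waldhausen's model of $Q(X_+)$ by partitions; see \cite{Wa}, \cite[\S\S2--4]{BDW} and \cite[\S5]{BDKW}.

\begin{enumerate}
\item[(T1)] The lift is natural in $B$. It is unchanged by excision, and by replacing the pair with a linear disk bundle over it.
\item[(T2)] For $E''\subset E'\subset E$, the lift for $(E,E'')$ is the sum of the lifts for $(E,E')$ and $(E',E'')$, by a homotopy covering Waldhausen's additivity homotopy in $A(X)$.
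\item[(T3)] If $E$ is obtained from a trivial bundle $E'$ by attaching a bundle of $h$-cobordisms, then the map to $A(X)$ is canonically null, and the resulting map $B\to\Hs(X)$ classifies that bundle.
\end{enumerate}

Let $\W$ be the cofiber of $\Sigma^\infty_+X\to K(\Q[C_n])$. The group $\pi_{2k+1}\W$ is finitely generated and agrees rationally with $K_{2k+1}(\Q[C_n])$. The rational chain complexes of the $C_n$-covers of the pairs $(E_b,E'_b)$ define a map $B\to\Omega^\infty\W$, and the lift is a nullhomotopy of this map.

Suppose that $B$ is connected and that the homology of these complexes is a trivial local system. Then their Postnikov filtrations give a second homotopy to a constant map \cite[\S6]{BDW}, \cite{Oh}. The difference of the two homotopies, normalized to vanish at a base point, is the \emph{smooth torsion}
$$\tau(E,E'):\Sigma^\infty B\to\Sigma^{-1}\W .$$
We write $\tau(E)$ when $E'$ is empty. Infinite bases are handled by exhausting them with compact manifolds.

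\subsection{The cyclotomic trace}

Fix a prime $p$ and write $n=n'p^r$ with $p\nmid n'$. From now on $A(X)$, $TC(X)$ and all $K$-theory spectra other than $\W$ are $p$-completed. By \cite[\S5]{BHM} (see also \cite[\S IV.3]{NS}) there is a $p$-adically cartesian square, natural in the space $X$,
\begin{equation}\label{square}
\begin{array}{ccc}
TC(X)&\longrightarrow&\Sigma(\Sigma^\infty_+\LL X)_{hS^1}\\
\downarrow&&\downarrow\\
\Sigma^\infty_+\LL X&\xrightarrow{\,1-\phi\,}&\Sigma^\infty_+\LL X .
\end{array}
\end{equation}
Here $\LL X$ is the free loop space, $\phi$ raises loops to the $p$-th power, and the right map is the $S^1$-transfer. The left map takes the cyclotomic trace to the Dennis trace.

The component of $(\LL X)_{hS^1}$ indexed by $g\in C_n$ is the classifying space of $(C_n\times\R)/\langle(g,-1)\rangle$. This group is the product of a circle and a finite group. Its projection to $S^1=\R/\Z$ has degree $o(g)$, the order of $g$, on the circle. Projecting each component to $BS^1$ and applying the Hurewicz map, we obtain
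$$\lambda:\pi_{2k+1}TC(X)\to\bigoplus_{g\in C_n}H_{2k}(BS^1;\Z_p)=\Z_p[C_n].$$
By \eqref{square} this map has finite kernel and cokernel. If $h$ generates $H^2(BS^1)$, then $h^k/k!$ is integral on stably spherical classes, by Bott's integrality theorem. So the image of $\lambda$ lies in
$$\Lambda=\bigoplus_{g\in C_n}k!\,o(g)^k\,\Z_p\cdot g .$$

Finally, by \cite{DGM,HM}, the connective cover of $TC(X)$ is $K(\Sp_p[C_n])$, and $A(X)$ is the pullback of $K(\Sp_p[C_n])\to K(\Z_p[C_n])\leftarrow K(\Z[C_n])$ in positive degrees.

\subsection{Local conditions}

Let $p$ be odd. Write $H^i(R)$ for the \'etale cohomology group $H^i(R,\Z_p(k+1))$. For the rings of $S$-integers and the local fields that occur below, $K_{2k+1}(R)=H^1(R)$ and $K_{2k}(R)=H^2(R)$ \cite[Ch.~VI]{We}.

Put $F_d=\Q(\z_d)$ and $G_d=(\Z/d)^\times$. Then $\Q[C_n]=\prod_{d|n}F_d$. An element $a\in G_n$ acts by $\sigma_a(t)=t^a$, and $\iota=\sigma_{-1}$ is complex conjugation. Let
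$$H=H^1(\Z[\tfrac1{pn}][C_n])=\bigoplus_{d|n}H^1(F_d).$$
The involution $\iota$ acts by $(-1)^k$ on $H\otimes\Q$. It acts by $(-1)^{k+1}$ on the torsion subgroup $\bigoplus_d H^0(F_d,\Q_p/\Z_p(k+1))$. So $H^\e\cong H/\tors$, and we silently replace classes in $H$ by their $\e$-components.

For a prime $q\mid pn$ put $H_q=H^1(\Q_q[C_n])$. Let $L_q\subset H_q$ be the image of $\pi_{2k+1}TC(X)$ if $q=p$, and the image of $K_{2k+1}(\Z_q[C_n])$ otherwise. Put
$$W=\ker\Bigl(H^2(\Z[\tfrac1{pn}][C_n])\to\bigoplus_{q|pn}H^2(\Q_q[C_n])\Bigr)=\bigoplus_{d|n}W_d .$$

\begin{Lemma}\label{MV}
There is an exact sequence
$$0\to L_{k,n}\otimes\Z_p\to H^\e\to\bigoplus_{q|pn}(H_q/L_q)^\e\to\K^\e\to W^\e\to0 .$$
For $q\ne p$ we have $H_q/L_q\cong\bigoplus_{q|d|n}H^1(F_d\otimes\Q_q)$.
\end{Lemma}

\begin{proof}
Combine the pullback description of $A(X)$ with the localization square of $\Z[C_n]$ at the primes dividing $pn$. This gives a Mayer--Vietoris sequence
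$$\pi_iA(X)\to K_i(\Z[\tfrac1{pn}][C_n])\oplus\pi_iTC(X)\oplus\bigoplus_{q\ne p}K_i(\Z_q[C_n])\to\bigoplus_{q}K_i(\Q_q[C_n])\to\pi_{i-1}A(X).$$
For $q\ne p$, rigidity identifies $K(\Z_q[C_n])$ with the $K$-theory of the product of the residue fields. It therefore vanishes in degree $2k$. In degree $2k+1$ it projects isomorphically onto the sum of the groups $H^1(F_d\otimes\Q_q)$ with $q\nmid d$. Both assertions follow.
\end{proof}

\section{Review of cyclotomic elements}

\subsection{Soul\'e's construction}\label{soule}

The construction below works for every prime $p$. Let $N$ be a power of $p$. Embed $C_n$ in $C_{nN}=\langle x\rangle$ by $t=x^N$, and identify $\langle x^n\rangle$ with $\mu_N\subset S^1$ by $x^n=e^{2\pi i/N}$.

Let $R$ be a commutative ring or $\Sp_p$, and let $u$ be a unit of $\pi_0R[C_{nN}]$. The $R[C_n]$-module $R[C_{nN}]$ carries commuting actions of $\mu_N$ and $u$. These define a map
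$$S_N(u):\Sigma^\infty B\mu_N\to\Sigma^{-1}K(R[C_n]).$$
It is the product of $B\mu_N\to K(R[C_{nN}])$ with $[u]\in K_1$, followed by restriction of scalars. It takes products of units to sums.

Suppose that $u=f(x)$ for all $N$, where
\begin{equation}\label{norm}
f(x^p)=\prod_{\omega^p=1}f(\omega x).
\end{equation}
By the projection formula the maps $S_N(f)$ are then compatible. Since $B\mu_{p^\infty}\to\CP$ is a $p$-adic equivalence, they assemble to a map $S(f)$ defined on $\Sigma^\infty\CP$. Let $b^k\in\pi_{2k}^s(\CP)$ be the Pontryagin power of the generator $b\in\pi_2^s(\CP)$, so that $\langle h^k,b^k\rangle=k!$. We put
$$s_n(f)=S(f)_*(b^k)\in K_{2k+1}(R[C_n]).$$
We use two kinds of $f$.

\emph{Global.} Take $R=\Z[1/pn]$ and $f=1-x$, with the value at the trivial character replaced by $1$. That value has no effect, since $\mu_N$ acts trivially there. Write $c_n=s_n(1-x)$.

\emph{Local.} Take $R=\Sp_p$. Put $Y=\Z/n'\times\Z_p$, and regard measures on $Y$ as elements $\int x^y\,d\mu(y)$ of the ring $\varprojlim_j\Z_p[C_{n'p^j}]$. Let $\U$ be the group of units $f$ of this ring that are congruent to $1$ modulo the radical and satisfy \eqref{norm}. For $f\in\U$ the class $s_{n'p^j}(f)$ is defined for every $j\ge0$.

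Now let $p$ be odd. Modulo $N$ the class $b$ gives the Bott element of $x^n$. Hence, by \cite{So,DF}, the component of $s_n(f)$ at a character $t\mapsto\z$ of order $d$ is $(n/d)^ke_f(\z)$, where
$$e_f(\z)=\varprojlim_N\ \sum_{\alpha^N=\z,\ \alpha\ne1}f(\alpha)\otimes(\alpha^d)^{\otimes k}.$$
The sum denotes a corestriction. The class lies in $H^1(F_d)$ in the global case and in $H^1(F_d\otimes\Q_p)$ in the local case. We abbreviate $e_{1-x}$ to $e$.

Rationally put $\Li_f(\z)=d^{-k}e_f(\z)$. Grouping the terms of the sum according to $\alpha^q$ gives the Kubert identity
\begin{equation}\label{kubert}
\Li_f(\z)=q^k\sum_{w^q=\z}\Li_f(w).
\end{equation}
It holds for $q=p$ in both cases, and for every prime $q$ when $f=1-x$.

\subsection{Global results}

In the rest of this section $p$ is odd.

\begin{Theorem}[Burns--Greither, Huber--Kings]\label{ETNC}
For every $d\ge1$ the element $e(\z_d)$ generates a free $\Z_p[G_d]^\e$-submodule of $H^1(F_d)^\e$, of index $|H^2(\Z[\frac1{pd},\z_d])^\e|$.
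\end{Theorem}

This follows by twisting and descent from the equivariant main conjecture \cite[Thm.~6.1]{BG}, \cite{HK}. That result says that the Deligne--Soul\'e element is a basis for the inverse determinant of $R\Gamma(\Z[\frac1{pd},\z_d],\Z_p(k+1))^\e$; see also \cite[\S\S4--5]{BKS}. Our $e(\z_d)$ differs from that element by a unit of $\Z_p[G_d]$, which is the Euler factor at $p$ when $p\nmid d$. The case $d\equiv2\pmod4$ follows from the case $d/2$, since both sides change by the Euler factor at $2$.

Let $I_d\subset\Z_p[G_d]$ be the ideal generated by the elements $\sigma_g-g^k$, for positive integers $g$ prime to $pd$. The quotient is the finite group of coinvariants of $\Z_p(k)$ over $F_d$, and it equals its own $\e$-part. The Poitou--Tate sequence \cite{NSW} gives
\begin{equation}\label{PT}
0\to W_d\to H^2(\Z[\tfrac1{pd},\z_d])\to\bigoplus_{q|pd}H^2(F_d\otimes\Q_q)\to\Z_p[G_d]/I_d\to0 .
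\end{equation}
(The kernel $W_d$ is unchanged when further primes are inverted.) For $q\ne p$ the local groups are computed on residue fields:
\begin{equation}\label{tame}
\begin{aligned}
|H^1(F_d\otimes\Q_q)^\e|&=\prod_\chi|1-\chi(q)q^{k+1}|_p^{-1},\\
|H^2(F_d\otimes\Q_q)^\e|&=\prod_\chi|1-\chi(q)q^{k}|_p^{-1}.
\end{aligned}
\end{equation}
Here $\chi$ runs over the primitive Dirichlet characters of conductor dividing $d$ with $\chi(-1)=(-1)^k$.

\subsection{Local results}

Let $\phi(x)=x^p$. For $f\in\U$ put
$$\mu_f=\tfrac1p\log\bigl(f^p/\phi f\bigr).$$
By \eqref{norm} this measure is supported on $Y^*=\Z/n'\times\Z_p^\times$; this much is also true for $p=2$.

Coleman's theory (\cite{Co}; see \cite[\S2]{Gr}) identifies $\U$ with the product, over $d'\mid n'$, of the groups of norm-coherent principal units in the towers $F_{d'p^j}\otimes\Q_p$. It also gives an equivariant exact sequence
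\begin{equation}\label{coleman}
0\to Z\to\U\xrightarrow{f\mapsto\mu_f}\Z_p[[Y^*]]\to Z\to0 .
\end{equation}
Here $Z=P(1)$, and $P$ is the free $\Z_p$-module on the orbits of multiplication by $p$ on $\Z/n'$. These orbits correspond to the primes above $p$ in $\Q[C_{n'}]$.

Let $\Gamma_j=\ker(\Z_p^\times\to G_{p^j})$, and let $\U_j=\U(k)_{\Gamma_j}$ be the twisted coinvariants. By Kummer theory and local duality, the local Iwasawa cohomology of $\Z_p(1)$ is an extension of $P$ by $\U$ in degree $1$, the map to $P$ being the valuation. In degree $2$ it is $P$. Since $P(k)^{\Gamma_j}=0$, descent gives an exact sequence
\begin{equation}\label{descent}
0\to\U_j\xrightarrow{f\mapsto(e_f(\z_{d'p^j}))}\bigoplus_{d'|n'}H^1(F_{d'p^j}\otimes\Q_p)\to P(k)_{\Gamma_j}\to0 ,
\end{equation}
and an isomorphism $P(k)_{\Gamma_j}\cong\bigoplus_{d'}H^2(F_{d'p^j}\otimes\Q_p)$. Summing over $j\le r$ we obtain a subgroup
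$$\V=\bigoplus_{j=0}^r\U_j\subset H_p,\qquad H_p/\V\cong H^2(\Q_p[C_n]).$$
When $n'=1$ the class $e(\z_{p^j})$ comes from a norm-coherent system of uniformizers. It therefore maps to a generator of $P(k)_{\Gamma_j}=\Z_p[G_{p^j}]/I_{p^j}$.

\section{Construction of the Hatcher classes}

\subsection{The maps $\Delta_m$}

Let $m\mid n$, and let $\theta$ be the character of $C_m$ sending its generator to $e^{2\pi i/m}$. Let $V$ be the sum of $l$ copies of each $\theta^a$, $a\in G_m$, where $l$ is large compared with $k$. The group $C_m$ acts freely on $S(V)$. Let $O(V)$ be the group of equivariant real isometries of $V$, and $G(V)$ the monoid of equivariant self-equivalences of $S(V)$.

A map $B\to G(V)/O(V)$ gives a $C_m$-vector bundle $\xi$ with fiber $V$, together with a fiber homotopy equivalence
$$S(\xi)/C_m\to B\times S(V)/C_m .$$
Proceed as in \cite[\S3.2]{GIO}. Lift this equivalence to a fiberwise embedding in the trivial bundle with fiber $S(V)/C_m\times D^M$, and take a tubular neighborhood $D(\nu)$. The closed complement of $D(\nu)$ is a bundle of $h$-cobordisms. Multiply it by an interval and attach it to a trivial bundle along a collar of $S(\nu)$. This defines
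$$\Delta_m:G(V)/O(V)\to\Hs(BC_m).$$
The map $\Delta_1$ is Hatcher's. The \emph{Hatcher classes} in $L_{k,n}$ are the images of the groups $\pi_{2k}(G(V)/O(V))$ under the maps $\Delta_m$, followed by the maps $\ind$ induced by inclusions $C_m\subset C_n$.

The choice of inclusion does not affect $\Hat_{k,n}$. We choose the one whose dual $\pi_m:\mu_n\to\mu_m$ raises the $q$-primary part of a root of unity to the power $q^{\rho-j}$, where $q^\rho\|n$ and $q^j\|m$.

Call $\xi$ \emph{unitary} if it is written as $\bigoplus_a\xi_a\otimes\theta^a$ with complex bundles $\xi_a$. For $m\ge3$ every element of $\pi_{2k}BO(V)$ is unitary, and for $m\le2$ twice any element is. For a unitary bundle over $S^{2k}$ put
$$ch(\xi)=\sum_{a\in G_m}\langle ch_k(\xi_a),[S^{2k}]\rangle\,\sigma_a^{-1}\in\Z[G_m],$$
where $ch_k$ is the component of the Chern character in degree $2k$.

\subsection{Calculation of the torsion}

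\begin{Proposition}\label{torsion}
Let $p$ be any prime and let $\xi$ be a unitary bundle over $S^{2k}$. Then
$$\tau(S(\xi)/C_m)=\pm\,ch(\xi)\,c_m\quad\text{in }\pi_{2k+1}\W\otimes\Q_p ,$$
with a sign independent of $\xi$. If $S(\xi)$ is equivariantly fiber homotopy trivialized, the Hatcher class of $\xi$ is the negative of this element.
\end{Proposition}

\begin{proof}
By (T3) and excision, the Hatcher class is the torsion of the pair consisting of the trivial bundle and $D(\nu)$. By (T2) and (T1) this is $-\tau(D(\nu))=-\tau(S(\xi)/C_m)$. So the second statement follows from the first.

We prove the first statement for the universal unitary bundle, as an identity of cohomology classes of degree $2k$ with coefficients in $\pi_{2k+1}\W\otimes\Q_p$. By the splitting principle we may restrict to a maximal torus $\mathbb T$. Write $V=V_1\oplus\dots\oplus V_w$, where $C_m$ acts on the line $V_i$ by $\theta^{a_i}$.

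\emph{Claim.} Over $B\mu_N^w\subset B\mathbb T$ the torsion is the image of $\pm\sum_i\sigma_{a_i}^{-1}S_N(1-x)\circ pr_i$.

Every stable homotopy class of $B\mathbb T$ with coefficients modulo a power of $p$ comes from some $B\mu_N^w$. So the Claim implies that, on $\pi^s_{2k}(B\mathbb T)$, the torsion agrees with $\pm\sum_i\sigma_{a_i}^{-1}S(1-x)\circ pr_i$ modulo every power of $p$. The two therefore agree in $\pi_{2k+1}\W\otimes\Z_p$. Since $\langle h^k/k!,b^k\rangle=1$, the cohomology class of degree $2k$ defined by $S(1-x)$ is $c_m\,h^k/k!$. This gives the formula.

\emph{Proof of the Claim.} Let $Z_i\subset S(V_i)$ be the set of $mN$-th roots of unity. It cuts the circle into arcs, which we label by their initial points. Put $V_{<i}=V_1\oplus\dots\oplus V_{i-1}$. The sphere $S(V_{<i}\oplus V_i)$ is obtained from $S(V_{<i})$ by attaching $S(V_i)\times D(V_{<i})$. Hence $S(V)/C_m$ has a $\mu_N^w$-invariant filtration by codimension zero submanifolds whose successive pairs are, up to excision and disk bundles,
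$$E_i=Z_i\times_{C_m}\bigl(D(V_{<i}),S(V_{<i})\bigr)\quad\text{and}\quad E_i\times(I,\partial I).$$
Apply (T1) and (T2) to $E_i\times0\subset E_i\times\partial I\subset E_i\times I$. This shows that the lift for $E_i\times(I,\partial I)$ is the negative of the lift for $E_i$.

The filtration identifies the family of chain complexes with the cellular complex, which has $P_i=\Q[Z_i]$ in each of the degrees $2i-2$ and $2i-1$. By (T2), the nullhomotopy coming from the smooth structure cancels the two copies of $P_i$ by the identity map. This is so whatever the lift for $E_i$ may be.

The larger group $\mu_{mN}^w$ acts on the cellular complex. The invariant summand is a constant family and carries all the homology, so it contributes nothing to the normalized torsion. The complementary summand is the direct sum of the acyclic complexes $1-x:P_i'\to P_i'$. Here $x$ is rotation by one step, and $P'_i\subset P_i$ is the complement of the invariants. The second nullhomotopy therefore cancels the two copies of $P_i'$ by $1-x$.

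Thus the torsion is, up to sign, the sum of the loops defined by the automorphisms $1-x$ of the $P'_i$. On $Z_i$ the element $t^{1/a_i}$ acts as $x^N$, and the generator of $\mu_N$ acts as $x^m$. So the $i$-th loop is $\sigma_{a_i}^{-1}S_N(1-x)\circ pr_i$.
\end{proof}

\begin{Remark}
By \S\ref{soule}, the projection $C_n\to C_m$ takes $c_n$ to $(n/m)^kc_m$. A bundle that is trivialized for $C_n$ is also trivialized for its subgroups. It follows that the classes $\Delta^a_*\xi$ of \cite{GIO} lie in $\Hat_{k,n}$.
\end{Remark}

\section{The image of topological cyclic homology}

\subsection{Calculation of the trace}

In the integral below, $y^{-k}$ denotes a power of the $p$-adic coordinate of $y$.

\begin{Lemma}\label{trace}
For any prime $p$ and any $f\in\U$,
$$\lambda(s_n(f))=\pm\,k!\,n^k\int_{Y^*}y^{-k}\,t^y\,d\mu_f(y),$$
with a sign independent of $f$.
\end{Lemma}

\begin{proof}
Fix a power $N$ of $p$. Put $M=nN$ and $Q=C_{MN}/C_M$, where $C_{MN}=\langle x\rangle$. Restrict the class $[f]\in K_1(\Sp_p[C_{MN}])$ to the fibers $X_b\simeq BC_M$ of $BC_{MN}\to BQ$. This gives a section over $BQ$ of the family of spectra $\Sigma^{-1}K(\Sp_p[X_b])$.

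Apply the cyclotomic trace, the top map of \eqref{square} and the Hurewicz map to this section. The components of $(\LL X_b)_{hS^1}$ are indexed by $y\in\Z/M$. For a given $y$ they form a fibration over $BQ$ with total space $B\Pi$, where
$$\Pi=(C_{MN}\times\R)/\langle(x^{Ny},-1)\rangle .$$
We have obtained a section of its fiberwise $\Z_p$-homology. Pairing with the section gives an $H^*(BQ;\Z_p)$-linear map of degree zero
$$\textstyle\int_y:H^*(B\Pi;\Z_p)\to H^*(BQ;\Z_p)=\Z_p[\alpha]/(N\alpha).$$

The group $\Pi$ has characters with values in $\R/\Z$ given by
$$\alpha(x^u,v)=u/N,\qquad\beta(x^u,v)=v,\qquad\beta'(x^u,v)=(u/N+yv)/M .$$
Their classes in $H^2(B\Pi)$ satisfy $\alpha+y\beta=M\beta'$. Write $\int_y\beta^i=\gamma_i(y)\alpha^i$. Multiply the relation by $\beta^i$ and apply $\int_y$. Since $N\mid M$, we get
$$\gamma_i(y)\equiv-y\,\gamma_{i+1}(y)\pmod N\qquad\text{for all }i\ge0 .$$
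If $p\mid y$, iterating this shows that $\gamma_k(y)\equiv0$. If $p\nmid y$, then $\gamma_k(y)\equiv(-y)^{-k}\gamma_0(y)$.

The numbers $\gamma_0(y)$ can be computed on a single fiber. There the section is the class of $f(t)$ in $K_1(\Z_p[C_M])$, by \eqref{norm}, where $t=x^N$. Consider \eqref{square} on $H_1(\LL BC_M;\Z_p)=(\Z_p/M)[C_M]$, and put $D=t\,d/dt$. The transfer takes $\sum\gamma_0(y)t^y$ to $\pm\sum y\gamma_0(y)t^y$. The Dennis trace of $f$ is $Df/f$, and $(1-\phi)(Df/f)=D\mu_f$. Hence for $p\nmid y$ the number $\pm\gamma_0(y)$ is congruent modulo $N$ to the $\mu_f$-measure of the residue class of $y$.

Now push the section forward along $C_{MN}\to C_{nN}$. This is a map over $Q$, so it commutes with restriction to fibers. Then pull back along $B\mu_N\to BC_{nN}\to BQ$. Translation in the abelian group $C_{nN}$ trivializes the family. Under this trivialization the section becomes $S_N(f)$ plus a constant, and $\alpha$ becomes $nh$. Consequently the image of $S(f)$ in $H^{2k}(\CP;\Z_p[C_n])$ is congruent modulo $N$ to
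$$n^k\sum_{y\in\Z/M}\gamma_k(y)\,t^y\cdot h^k .$$
Let $N\to\infty$ and evaluate on $b^k$.
\end{proof}

\subsection{Calculation of a determinant}

In the rest of this section $p$ is odd. We introduce two endomorphisms.

By Theorem \ref{ETNC} there is a unique $G_n$-equivariant $\Q_p$-linear endomorphism $\Psi$ of $H^\e\otimes\Q$ with
$$\Psi(e(\z_m))=\ind(c_m)\qquad\text{for all }m\mid n .$$
Its local counterpart is
$$\Phi:\V\to\V,\qquad\Phi(f_0,\dots,f_r)=\sum_{j=0}^r\ind\,s_{n'p^j}(f_j).$$
To see that $\Phi$ is well defined, consider a root of unity $\z$ whose $p$-primary part has order $p^i$. Up to a unit, the component of $\ind s_{n'p^j}(f)$ at $\z$ is
\begin{equation}\label{entries}
p^{(j-i')k}\,e_f(\pi_{n'p^j}\z),\qquad i'=\max(i+j-r,0),
\end{equation}
restricted to the field of $\z$. The classes $e_f$ are related along the tower by corestriction, up to a unit at the bottom, and restriction composed with corestriction is a sum of conjugates. So \eqref{entries} depends only on the class of $f$ in $\U_j$, and it lies in $\U_i$.

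The classes $s_{n'p^j}(f)$ are defined over $\Sp_p$. Therefore $\Phi(\V)\subset L_p$.

\begin{Lemma}\label{det}
The maps $\Psi$ and $\Phi\otimes\Q$ are invertible, and
$$|\det\Psi|_p^{-1}=|\det\Phi^\e|_p^{-1}\ \prod_{q\ne p}\ \prod_{q|d|n}\frac{|H^1(F_d\otimes\Q_q)^\e|}{|H^2(F_d\otimes\Q_q)^\e|}.$$
\end{Lemma}

\begin{proof}
Extend scalars to $\overline\Q_p$. Fix a primitive character $\chi=\prod_q\chi_q$ of conductor dividing $n$, with $\chi(-1)=(-1)^k$. The $\chi$-eigenspace of $H^1(F_n)$ is a line. So the $\chi$-eigenspace of $H$ is the space of scalar functions $\psi$ on $\mu_n$ with $\psi(\z^a)=\chi(a)\psi(\z)$ for $a\in G_n$.

Let $\Li_\chi$ be the $\chi$-component of $\Li_{1-x}$, and let $1_m$ be the indicator function of the roots of unity of order $m$. By \S\ref{soule}, $\Psi$ sends $\Li_\chi\cdot1_m$ to $\Li_\chi\circ\pi_m$.

The space of functions is a tensor product, over the prime powers $q^\rho\|n$, of the spaces of $\chi_q$-equivariant functions on $\mu_{q^\rho}$. The Kubert identity at $q$ involves only the $q$-th factor, where it reads
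$$\psi(\z)=zq^k\sum_{w^q=\z}\psi(w),\qquad z=(\chi/\chi_q)(q)^{-1}.$$
Let $q^s$ be the conductor of $\chi_q$. Choose roots of unity with $\z_{q^{i+1}}^q=\z_{q^i}$, and put $\psi_i=\psi(\z_{q^i})$. Equivariance forces $\psi_i=0$ for $i<s$. The Kubert identity becomes
$$\psi_i=zq^{k+1}\psi_{i+1}\quad(i\ge\max(s,1)),\qquad\text{and}\qquad\psi_0=zq^k\bigl(\psi_0+(q-1)\psi_1\bigr)\quad\text{if }s=0 .$$
The solutions form a line. Hence $\Li_\chi$ is a tensor product of such solutions, and $\Psi=\bigotimes_q\Psi_q$ with
$$\det\Psi_q=\det\bigl(\psi_{\max(i+j-\rho,0)}\bigr)_{s\le i,j\le\rho}\Big/\prod_{i=s}^\rho\psi_i .$$

If $s>0$, the matrix is anti-triangular with $\psi_s$ on the antidiagonal. If $s=0$, subtracting from each column its predecessor shows that the determinant of the matrix is $\pm\psi_0(\psi_1-\psi_0)^\rho$. Thus
$$\det\Psi_q=\begin{cases}
\pm(zq^{k+1})^{(\rho-s)(\rho-s+1)/2}&\text{if }s>0,\\[4pt]
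\pm(zq^{k+1})^{\rho(\rho-1)/2}\left(\dfrac{1-zq^{k+1}}{1-zq^k}\right)^{\rho}&\text{if }s=0 .
\end{cases}$$
In $\det\Psi$ this factor occurs once for each possible prime-to-$q$ part of a divisor $d$ of $n$ that is divisible by the conductor of $\chi$. For $q\ne p$, the powers of $zq^{k+1}$ are $p$-adic units. Multiplying over all $\chi$ and using \eqref{tame}, we obtain the double product in the lemma.

For $\Phi$, allow $\chi$ to have either parity. The $\chi$-eigenspace of $H^1(F_n\otimes\Q_p)$ is again a line, and $\Li_f$ satisfies the Kubert identity at $p$. The map $\Phi$ preserves the prime-to-$p$ part $d'$ of the order of $\z$. For fixed $\chi$ and $d'$, the same description shows that $\Phi$ is $(n'/d')^k\Psi_p$. So $\Phi\otimes\Q$ is invertible, and the factors with $q=p$ in $\det\Psi$ multiply to $\det\Phi^\e$ up to a unit.
\end{proof}

\subsection{The subgroup $L_p$}

The group $\pi_{2k+1}TC(X)$ has rank $n$. By Lemma \ref{det}, so does its quotient $L_p\supset\Phi(\V)$. Hence $\lambda$ factors through $L_p$, where its kernel is the torsion subgroup. We define
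\begin{equation}\label{kappa}
\kappa=\frac{|\tors(L_p^\e)|}{[\Lambda^\e:\lambda(L_p^\e)]} .
\end{equation}
This number depends only on $TC(BC_n;p)$, its linearization and its Hurewicz map.

\begin{Proposition}\label{local}
We have
$$|\det\Phi^\e|_p^{-1}\cdot|H^2(\Q_p[C_n])^\e|=\kappa\cdot[H_p^\e:L_p^\e].$$
If $r\le1$, or if $-1$ is a power of $p$ modulo $n'$, then $\Phi$ maps $\V^\e$ isomorphically onto $L_p^\e$, and $\kappa=1$. If $r\le1$, then moreover $L_p^\e=\V^\e$.
\end{Proposition}

\begin{proof}
Let $\Lambda_j\subset\Lambda$ be the summand belonging to the elements of $C_n$ whose $p$-primary part has order $p^j$. Integration against $k!\,p^{jk}y^{-k}t^y$, followed by $\ind$, identifies $\Z_p[[Y^*]](k)_{\Gamma_j}$ with $\Lambda_j$. By Lemma \ref{trace}, $\lambda\Phi$ is a direct sum of maps $\U_j\to\Lambda_j$. Up to units, these are obtained from $f\mapsto\mu_f$ by twisting and taking coinvariants. The modules $Z(k)$ and $\Z_p[[Y^*]](k)$ have no $\Gamma_j$-invariants. So \eqref{coleman} gives exact sequences
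\begin{equation}\label{four}
0\to Z(k)_{\Gamma_j}\to\U_j\xrightarrow{\lambda\Phi}\Lambda_j\to Z(k)_{\Gamma_j}\to0 .
\end{equation}

Thus the kernel and cokernel of $\lambda\Phi^\e$ have the same order. The ratio $|\mathrm{coker}|/|\ker|$ is multiplicative under composition, and for $\lambda:L_p^\e\to\Lambda^\e$ it equals $\kappa^{-1}$. Hence
$$[L_p^\e:\Phi\V^\e]=\kappa\,|\ker\Phi^\e| .$$
On the other hand $|\det\Phi^\e|_p^{-1}=[\V^\e:\Phi\V^\e]/|\ker\Phi^\e|$, and $H_p/\V\cong H^2(\Q_p[C_n])$. The first assertion follows.

Write $\iota=\iota'\iota_p$, where the factors invert $C_{n'}$ and $C_{p^r}$ respectively. On $Z(k)$ the involution $\iota_p$ acts by $(-1)^{k+1}$, and $\iota'$ acts through $P$. They act in the same way on the torsion subgroup
$$\tors(H_p)=\bigoplus_j\bigl(Z(k)\otimes\Q_p/\Z_p\bigr)^{\Gamma_j}.$$
Consider a simultaneous eigenspace of $\iota'$ and $\iota_p$ in which $Z(k)$ has no component. There $\lambda\Phi$ is bijective by \eqref{four}, and $\lambda$ is injective on $L_p$. So there $\Phi:\V\to L_p$ is bijective.

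If $-1$ is a power of $p$ modulo $n'$, then $\iota'$ acts trivially on $P$. In that case the preceding argument covers the whole $\e$-part.

Suppose instead that $r\le1$. By \eqref{entries}, $\Phi$ is triangular modulo $p$, with units on the diagonal. It is therefore an automorphism of $\V$. The summand on which $\iota_p=(-1)^k$ has already been treated. On the other summand $H_p/\V$ vanishes, because $\iota_p$ acts on $P(k)$ by $(-1)^k$. So there $\Phi\V=H_p$, and hence $\Phi\V=L_p$.
\end{proof}

\section{Proof of the Main Theorem}

The prime $p$ is odd until \S\ref{two}.

\subsection{The subgroup of Hatcher classes}

\begin{Lemma}\label{lattice}
We have $\Hat_{k,n}\otimes\Z_p=\sum_{m|n}\ind(I_m\,c_m)=\Psi\bigl(\bigoplus_{m|n}I_m\,e(\z_m)\bigr)$.
\end{Lemma}

\begin{proof}
Since $p$ is odd, it is enough to consider unitary bundles. By Proposition \ref{torsion} we must show that the elements $ch(\xi)$, for equivariantly fiber homotopy trivial $\xi$, span $I_m$ over $\Z_p$.

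We first produce enough such bundles, by the usual argument for the Adams conjecture on line bundles. Let $g>0$ be prime to $pm$, and let $\gamma$ be the tautological bundle on $\CP$. The $g$-th power map
$$S^{\gamma\otimes\theta^a}\to S^{\gamma^g\otimes\theta^{ag}}$$
is a fiberwise $C_m$-map of degree $g$. It is the identity on the fixed points of every nontrivial subgroup. So it is a $p$-local equivariant equivalence.

The equivariant $J$-map, from $\prod_aBU$ to the Picard space of $p$-local $C_m$-spectra, is an infinite loop map. We may therefore evaluate this equivalence on $b^k$. We find that the bundle with
$$ch(\xi)=g^k\sigma_{ag}^{-1}-\sigma_a^{-1}$$
has trivial image in the equivariant stable stem $\pi^{C_m}_{2k-1}(\Sp)_{(p)}$. For large $V$, the group $\pi_{2k-1}G(V)$ is the direct summand $\pi^s_{2k-1}(BC_{m+})$ of the equivariant stem \cite{BS}. Hence a multiple of $\xi$, by an integer prime to $p$, is fiber homotopy trivial. These elements span $I_m$.

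Conversely, let $\xi$ be equivariantly fiber homotopy trivial. It remains so over the Sylow subgroup $C_{p^j}\subset C_m$, and $\Z_p[G_m]/I_m\to\Z_p[G_{p^j}]/I_{p^j}$ is an isomorphism. So we may assume that $m=n=p^j$. The Hatcher class $\pm ch(\xi)c_m$ lies in $L_{k,m}$, so its localization lies in $L_p^\e$. By Proposition \ref{local}, $L_p^\e\subset\V$. In particular its component $ch(\xi)e(\z_m)$ maps to zero under \eqref{descent}. Since $e(\z_m)$ maps to a generator of $\Z_p[G_m]/I_m$, we conclude that $ch(\xi)\in I_m$.
\end{proof}

\subsection{The index at an odd prime}

By Lemma \ref{lattice}, Theorem \ref{ETNC} and \eqref{PT},
\begin{align*}
[H^\e:\Hat_{k,n}\otimes\Z_p]
&=|\det\Psi|_p^{-1}\prod_{d|n}|H^2(\Z[\tfrac1{pd},\z_d])^\e|\cdot|\Z_p[G_d]/I_d|\\
&=|\det\Psi|_p^{-1}\,|W^\e|\prod_{d|n}\prod_{q|pd}|H^2(F_d\otimes\Q_q)^\e| .
\end{align*}
Substitute Lemma \ref{det}. For $q\ne p$ the groups $H^2$ cancel, and what remains is $[H_q^\e:L_q^\e]$, by the last statement of Lemma \ref{MV}. For $q=p$ apply Proposition \ref{local}. The result is
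$$[H^\e:\Hat_{k,n}\otimes\Z_p]=\kappa\,|W^\e|\prod_{q|pn}[H_q^\e:L_q^\e].$$
The exact sequence of Lemma \ref{MV} gives
$$[H^\e:L_{k,n}\otimes\Z_p]=\frac{|W^\e|}{|\K^\e|}\prod_{q|pn}[H_q^\e:L_q^\e].$$
The quotient of these two numbers is $\kappa\,|\K^\e|$. Together with Proposition \ref{local}, this proves part (b) of the Main Theorem.

\subsection{Groups of prime power order}\label{pp}

Let $n=p^r$ with $r\ge0$. Each field $F_{p^i}$ has a single prime above $p$, so the last map in \eqref{PT} is an isomorphism. Thus
$$W_{p^i}=H^2(\Z[\tfrac1p,\z_{p^i}])=K_{2k}(\Z[\z_{p^i}]).$$

If $r\le1$, then $L_p^\e=\V^\e$, and the classes $e(\z_{p^i})$ generate $H_p/\V$. So $\K^\e\cong W^\e$ by Lemma \ref{MV}. For $n=1$ and $k=2j$ this says that the $p$-part of the index is the $p$-part of $|K_{4j}(\Z)|$. This proves part (a) away from $2$.

For $n=p$, the group $W_1$ is a summand of $W_p$, and Kummer theory gives
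$$W_p^\e/p\cong(\mathrm{Cl}(F_p)/p)^+\otimes\mu_p^{\otimes k}.$$
This proves part (ii) of the Corollary.

For part (iii), let $M_i$ be the cokernel of $H^1(F_{p^i})^\e\to H^1(F_{p^i}\otimes\Q_p)^\e$. Let $\mathfrak X$ be the Galois group of the maximal abelian pro-$p$ extension of $\Q(\mu_{p^\infty})$ unramified outside $p$. The Poitou--Tate sequence gives
$$0\to M_i\to\mathfrak X^+(k)_{\Gamma_i}\to W_{p^i}^\e\to0 .$$
Moreover $\mathfrak X^+=0$ if and only if $p$ is regular \cite[Ch.~13]{Wash}. So for regular $p$ all the groups $M_i$ and $W^\e_{p^i}$ vanish, and Lemma \ref{MV} gives $\K^\e=0$.

Conversely, suppose that $r\ge2$ and $\K^\e=0$. Then $W_p^\e=0$, and $L_p^\e=\Phi\V^\e$ maps onto $M_0\oplus M_1$. For $j\ge1$ and $i\le1$ the entries \eqref{entries} are divisible by $p$, because $i'<j$. For $j=0$ they have the form $(u,\mathrm{res}\,u)$. Hence $M_0/p\oplus M_1/p$ is equal to the graph of the restriction map $M_0/p\to M_1/p$. This forces $M_1=0$. So $\mathfrak X^+(k)_{\Gamma_1}=0$. By Nakayama's lemma $\mathfrak X^+=0$, and $p$ is regular.

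\subsection{The prime $2$}\label{two}

Let $n=1$, $k=2j$ and $p=2$. The group $K_{4j}(\Z)$ has odd order \cite[\S VI.10]{We}. So we must show that $i(2j,1)$ is odd.

Put $a_j=1$ for even $j$ and $a_j=2$ for odd $j$. Realification takes a generator of $\pi_{4j}BU$ to $2/a_j$ times a generator of $\pi_{4j}BO$. The image of $\pi_{4j}(G/O)$ in $\pi_{4j}BO$ has index $J_j$, the order of the image of the $J$-homomorphism. The $2$-part of $J_j$ is that of $3^k-1$. By Proposition \ref{torsion}, the group $\Hat_{k,1}$ is generated by
$$\delta_j=\tfrac12\,a_jJ_j\,c_1 .$$

\begin{Lemma}\label{value}
Up to a $2$-adic unit, $\lambda(\delta_j)=a_j\,k!$.
\end{Lemma}

\begin{proof}
The element $f=1+x+x^2=(1-x^3)/(1-x)$ lies in $\U$. The automorphism $x\mapsto x^3$ of $\mu_N$ multiplies $b^k$ by $3^k$. So the image of $s_1(f)$ in $K_{2k+1}(\Q_2)$ is $(3^{-k}-1)c_1$.

The map $\pi_{2k+1}TC(*)\to K_{2k+1}(\Q_2)$ has finite kernel. Indeed, the relative groups of $A(*)\to K(\Z)$ are finite, and $K(\Z_2)\to K(\Q_2)$ is an equivalence in this range. Hence $\lambda(\delta_j)$ is a unit multiple of $\frac12a_j\lambda(s_1(f))$.

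The total mass of $\mu_f$ is $\frac12\log3$, which has valuation $1$. Since $k$ is even, $y^{-k}\equiv1\pmod8$ on $\Z_2^\times$. So Lemma \ref{trace} shows that $\lambda(s_1(f))$ is a unit multiple of $2\cdot k!$.
\end{proof}

The image of $\lambda$ lies in $k!\,\Z_2$. This settles the case of even $j$. The case of odd $j$ follows from Lemma \ref{value} and the next lemma.

\begin{Lemma}
If $k\equiv2\pmod4$, then $\lambda(\pi_{2k+1}A(*))\subset2\,k!\,\Z_2$.
\end{Lemma}

\begin{proof}
Write $\hat E$ for the $K(1)$-localization of a spectrum $E$ at $2$. Put $TC=TC(*)$ and $\mathbb P=\Sigma^\infty\CP$. By \eqref{square} there is a cofiber sequence
$$\Sp\vee\Sigma^{-1}\Sp\to TC\to\Sigma(\Sp\vee\mathbb P).$$
The groups $\pi_i\hat\Sp$ vanish for positive $i\equiv4,5,6\pmod8$, and $2k+1\equiv5\pmod8$. Therefore $\pi_{2k+1}\widehat{TC}\cong\pi_{2k}\hat{\mathbb P}$. For the same reason $\pi_{2k+1}(\widehat{TC};\Z/2)$ injects into $\pi_{2k}(\hat\Sp\vee\hat{\mathbb P};\Z/2)$. Let $z_k\in\pi_{2k+1}\widehat{TC}$ correspond to $b^k$.

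The group $KU_0(\mathbb P;\Z/2^s)$ consists of the locally constant functions of $y\in\Z_2$ that vanish at $0$. It is a direct sum of coinduced $\Z_2^\times$-modules, one for each orbit $2^i\Z_2^\times$. So the descent spectral sequence collapses, and $\pi_*(\hat{\mathbb P};\Z/2^s)$ injects into $KU_*(\mathbb P;\Z/2^s)$. In particular $\pi_{2k}\hat{\mathbb P}$ is torsion-free.

The class $b^k$ corresponds to the function $y^k$, times the $k$-th power of the Bott element. Modulo $2$ this function is independent of $k\ge1$. Hence
\begin{equation}\label{periodic}
z_{k+4}=v_1^4\,z_k\quad\text{in }\pi_*(\widehat{TC};\Z/2),
\end{equation}
where $v_1^4$ is the Adams self-map. Also, $\pi_{2k}^s(\CP)$ is generated by $b^k$ modulo torsion. So a class in $\pi_{2k+1}TC$ on which $\lambda$ takes the value $u\,k!$ maps to $u\,z_k$.

Let $\mathcal F$ be the fiber of $A(*)\to TC$, and let $\partial:TC\to\Sigma\mathcal F$ be the connecting map. Rognes \cite[Thms.~3.13 and 5.8]{R2} proved that, after $2$-completion, there is a cofiber sequence $\Sigma^{-2}ko\to\mathcal F\to\Sigma^3ko$, and that $\pi_4A(*)=0$. The first fact gives $\pi_4\mathcal F\cong\pi_4\hat{\mathcal F}\cong\Z/2$. The second shows that $\partial$ maps $\pi_5TC$ onto this group. Thus $\partial z_2$ is nonzero, and it remains nonzero with $\Z/2$ coefficients.

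The map $v_1^4$ is invertible $K(1)$-locally. So \eqref{periodic} shows that $\partial z_k\ne0$ for all $k\equiv2\pmod4$. But $\partial$ vanishes on classes that come from $A(*)$. Hence no such class has $\lambda$ equal to a unit times $k!$.
\end{proof}

With \S\ref{pp}, this proves part (a) of the Main Theorem. Part (i) of the Corollary follows, since the Kummer--Vandiver conjecture is equivalent to the vanishing of $K_{4j}(\Z)$ for all $j\ge1$, by a theorem of Kurihara \cite[\S VI.10]{We}.

\end{document}
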